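\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\newcommand{\HH}{\mathbb H}
\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}\newcommand{\pl}{\preccurlyeq}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\Kl}{Kl}\DeclareMathOperator{\Diag}{Diag}

\title[Restriction norms in the level aspect]{An asymptotic formula for restriction norms of base change lifts, and the Gaussian fourth moment, in the level aspect}
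\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a quadratic field and let $f$ run over the Hecke--Maass newforms of large prime level $q$. We restrict the base change of $f$ to the modular curve $X_0(q)$ and show that its mean square there is, on average over $f$, twice its global mean square. The error term saves a power of $q$. For $K=\Q\times\Q$ the same proof shows that the fourth moment of $f$ is on average the Gaussian value $3$. Previously, Cheng and Blomer had proved upper bounds that lose a factor $q^\eps$.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a quadratic field of discriminant $\cD$, or let $K=\Q\times\Q$ and $\cD=1$. Let $\chi$ be the associated Dirichlet character, and write $\chi(-1)=(-1)^\nu$ with $\nu\in\{0,1\}$. Let $q\nmid\cD$ be prime, and write $\E$ for the mean value over $X_0(q)=\Gamma_0(q)\backslash\HH$. Let $\cB_q$ be the set of Hecke--Maass newforms of weight $0$ for $\Gamma_0(q)$, with Laplace eigenvalues $\frac14+t_f^2$.

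For $f\in\cB_q$, let $F$ be the newvector in the base change of $f$ to $K$. Normalize it to have norm $1$ for the invariant probability measure on $\mathrm{PGL}_2(K)\backslash \mathrm{PGL}_2(\mathbb A_K)$. Its restriction to $\mathrm{PGL}_2(\mathbb A_\Q)$ is a function $F|_\HH$ on $X_0(q)$, and we put
\[
\cN_K(f)=\E\,\big|F|_\HH\big|^2 .
\]
For $K=\Q\times\Q$ we have $F=f\otimes f$, so that $\cN_K(f)=\E|f|^4/(\E|f|^2)^2$.

\subsection*{Previous results}
The best known estimate for the average of $\cN_K(f)$ is
\begin{equation}\label{old}
\sum_{f\in\cB_q,\ |t_f|\le T}\cN_K(f)\ll_{K,T,\eps}q^{1+\eps}.
\end{equation}
It is due to Blomer \cite[Theorem 1]{Bl} for $K=\Q\times\Q$, and to Cheng \cite[Theorem 1.3]{Ch} for fields of narrow class number one. Upper bounds for individual $L^4$-norms are due to Buttcane and Khan \cite{BK} for holomorphic forms of prime level, and to Fischer \cite{Fi} in the depth aspect. The Gaussian fourth moment is known on average in the weight aspect (Khan \cite{Kh}) and for dihedral forms in the eigenvalue aspect (Humphries and Khan \cite{HK}). To my knowledge, no asymptotic formula for the sum in \eqref{old} was known for any $K$, nor even the bound $O(q)$.

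\subsection*{New results}
Put $c_K=2$ if $K$ is a field and $c_K=3$ if $K=\Q\times\Q$.

\begin{thm}\label{main}
There is an absolute constant $\delta>0$ with the following property. Let $\varphi$ be even and holomorphic on $|\Im t|\le\frac18$, with $\varphi(t)\ll e^{-|t|}$ there. Then for every $K$ as above and all primes $q\nmid\cD$,
\[
\sum_{f\in\cB_q}\varphi(t_f)\,\cN_K(f)=c_K\sum_{f\in\cB_q}\varphi(t_f)+O_{K,\varphi}(q^{1-\delta}).
\]
\end{thm}

The theorem is unconditional and has no class number hypothesis. The exponent $\delta$ is very small, and we do not compute it.

\begin{cor}\label{cor}
Fix $T>0$. As $q\to\infty$, the mean of $\cN_K(f)$ over $\{f\in\cB_q:|t_f|\le T\}$ tends to $c_K$. In particular, let $K$ be a field of narrow class number one, and normalize $f$ and its base change $f_K$ to have norm $1$ for the hyperbolic measures, as in \cite{Bl,Ch}. Then
\begin{align*}
\lim_{q\to\infty}\sum_{|t_f|\le T}\big\|f_K|_\HH\big\|_2^2&=\frac{8^\nu\pi}{3|\cD|^{3/2}L(2,\chi)}\int_0^T t\tanh(\pi t)\,dt,\\
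\lim_{q\to\infty}\sum_{|t_f|\le T}\|f\|_4^4&=\frac3{2\pi}\int_0^T t\tanh(\pi t)\,dt .
\end{align*}
\end{cor}

These are the two sums for which Cheng and Blomer proved the bound $O(q^\eps)$.

\subsection*{Method}
We begin as Blomer does, with the triple product formula, two applications of the Kuznetsov formula and Poisson summation. The resulting dual sum has about $q^2$ terms, and its trivial estimate gives exactly \eqref{old}. The new ingredient is cancellation in this sum (Proposition \ref{charsum}). The summand is essentially a Jacobi symbol $\big(\frac{h^2-4}{qc}\big)$. We find a family of lines along which it becomes a Dirichlet character, and these lines are just long enough for Burgess's bound.

The link between $S(m^2,1;c)$ and these Jacobi symbols is classical; see \cite{SY}. We remove an $L$-value at $1$ by means of a short Dirichlet polynomial, as in \cite{KM,Kh}.

\subsection*{Notation}
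We take $q$ large and put $Q=q^\eta$, where $0<\eta<1/100$ is a sufficiently small absolute constant. Put
\[
A=\lceil 20/\eta\rceil,\qquad \varpi(t)=e^{-|t|/(20A)},\qquad d^*t=\frac{t\tanh\pi t}{2\pi^2}\,dt\quad(t\in\R).
\]
Implied constants may depend on $K,\varphi,\eta,\eps$. The exponents in $Q^{O(1)}$ and $Z^{O(1)}$ are absolute and do not depend on $\eta$. We write $X\pl Y$ if $X\ll q^\eps Y$ up to a factor that is polynomial in the archimedean parameters present ($t_f$, $t_g$, $\Im s$). We write $n\sim N$ for $N\le n<2N$. A superscript $(q)$ removes the Euler factor at $q$.

\section{Preliminaries}

\subsection{The spectrum}
Let $\cB_1$ be the set of Hecke--Maass cusp forms of level one. Let $E_t$ be the Eisenstein series with Hecke eigenvalues $\sum_{ab=n}(a/b)^{it}$. We call all of these forms \emph{old}. A superscript $+$ selects even forms, and $\lambda_g(-n)=\pm\lambda_g(n)$ according to parity.

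By \cite{KS}, all spectral parameters lie in $\cT=\R\cup i[-\frac7{64},\frac7{64}]$, and $\lambda_f(n)\ll n^{7/64+\eps}$. We have $\#\{f\in\cB_q:|t_f|\le T\}\ll qT^2$ for $T\ge1$. By \cite{Li,HL,Ba},
\begin{equation}\label{RS}
\sum_{n\le x}\big(\lambda_f(n)^2+\lambda_f(n^2)^2\big)\pl x^{1+\eps},\qquad
L(1,\Ad f)^{\pm1},\ L(1,\Ad f\times\chi)^{\pm1}\pl1,
\end{equation}
where $f$ is cuspidal in the second statement.

For $m,n\ge1$ with $q\nmid mn$, the Kuznetsov formula reads (\cite[Theorem 16.3]{IK}; see \cite[\S2]{Bl} for the old forms)
\begin{equation}\label{Kuz}
\int\lambda_g(\pm m)\lambda_g(n)\phi(t_g)\,dg=\mathbf 1_{\pm m=n}\int\phi\,d^*t+\sum_{c\ge1}\frac{S(\pm m,n;qc)}{qc}\,\cJ^\pm\phi\Big(\frac{\sqrt{mn}}{qc}\Big).
\end{equation}
Here $dg$ is a positive measure on the new and old forms. A newform $g\in\cB_q$ has mass
\[
\omega_g=\frac1{qL(1,\Ad g)},
\]
and the old forms with $|t_g|\le T$ have total mass $\ll q^{-1}T^3$ for $T\ge1$. The transforms are
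\[
\cJ^+\phi(x)=\frac i\pi\int_\R J_{2it}(4\pi x)\frac{t\phi(t)}{\cosh\pi t}\,dt,\qquad
\cJ^-\phi(x)=\frac2{\pi^2}\int_\R K_{2it}(4\pi x)\sinh(\pi t)\,t\phi(t)\,dt .
\]
The spectral large sieve \cite[Theorem 2]{DI} gives, for $T\ge1$,
\begin{equation}\label{LS}
\int_{|t_g|\le T}\Big|\sum_{n\le X,\ q\nmid n}a_n\lambda_g(n)\Big|^2dg\ll X^\eps\Big(T^2+\frac Xq\Big)\sum_n|a_n|^2 .
\end{equation}

Call $\phi$ \emph{admissible} if it is even and holomorphic on $|\Im t|\le A$, vanishes at the points of $i(\frac12+\Z)$ in this strip, and satisfies $|\phi|\le\varpi$ there.

\begin{lem}\label{bessel}
For admissible $\phi$ and $j\ge0$, the function $(x\partial_x)^j\cJ^\pm\phi(x)$ is $O_j(x^{2A})$ for $x\le1$ and $O_j(x^{j-1/2})$ for $x\ge1$.
\end{lem}

\begin{proof}
The transform $\cJ^-$ is also given by the formula for $\cJ^+$ with $I_{2it}$ in place of $J_{2it}$. For $x\le1$, move the contour to $\Im t=-A$ and use the power series.

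For $x\ge1$, the function $y=\sqrt x J_{2it}(x)/\cosh\pi t$ solves $y''+py=0$, where $p=1+(\frac14+4t^2)x^{-2}$ is decreasing. Hence $|y'|^2+p|y|^2$ is decreasing. So $y$ and all its derivatives are bounded polynomially in $t$, which settles $\cJ^+$. For $\cJ^-$, apply Stirling's formula to $K_{2it}(x)=\frac1{8\pi i}\int_{(1)}\Gamma(\frac s2+it)\Gamma(\frac s2-it)(x/2)^{-s}ds$.
\end{proof}

\subsection{$L$-functions}
We use the following facts from \cite[\S3]{Bl}. Let $A_f(n,k)$ be the coefficients of $\Ad f$. For $f,g$ new or old,
\begin{equation}\label{DS}
L^{(q)}(s,\Ad f\times g)=\sum_{q\nmid nk}\frac{A_f(n,k)\lambda_g(n)}{(nk^2)^s}=\sum_{q\nmid abjkm}\frac{\mu(j)\lambda_f(m^2)\lambda_f(k^2)\lambda_g(a^2jm)}{(a^2b^4j^3k^2m)^s}.
\end{equation}
Put $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and
\[
\gamma(s;t_1,t_2)=\prod_\pm\prod_{l\in\{0,2,-2\}}\Gamma_\R(s+ilt_1\pm it_2).
\]
For $f\in\cB_q$ and $g\in\cB_q^+$, the function $q^{2s}\gamma(s;t_f,t_g)L(s,\Ad f\times g)$ is entire and invariant under $s\mapsto1-s$. The Euler factor at $q$ is $(1-\lambda_g(q)q^{-s})^{-1}(1-\lambda_g(q)q^{-s-1})^{-1}$, where $\lambda_g(q)=\pm q^{-1/2}$. For $f\in\cB_q$ and any $g$ we have the convexity bounds
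\begin{equation}\label{convex}
L(s,\Ad f\times g)\pl q^{2\max(0,1-\Re s)}\quad(\Re s\ge\tfrac12),\qquad L(\tfrac12,g\times\chi)\pl q^{1/4}.
\end{equation}

\begin{lem}\label{good}
There are an absolute $\alpha\in(0,\frac1{100})$ and a set $\cG\subset\cB_q$, containing all but $O(q^{1/10})$ of the forms with $|t_f|\le q^{1/100}$, such that every $f\in\cG$ satisfies:
\begin{enumerate}
\item[(i)] $L(s,\Ad f)^{\pm1}$ and $L(s,\Ad f\times\chi)^{\pm1}$ are $\ll q^\eps$ for $\Re s\ge1-2\alpha$, $|\Im s|\le q^{1/100}$;
\item[(ii)] $L(s,\Ad f\times g)\pl q^{1-\alpha}$ for $\Re s\ge\frac12$ and all old $g$.
\end{enumerate}
\end{lem}

\begin{proof}
The lifts $\Ad f$ with $f\in\cB_q$ are cuspidal and pairwise distinct \cite{Ra}. Let $S$ be a set of cuspidal representations of $\mathrm{GL}_3$ of analytic conductor at most $C$, and let $\pi'$ be cuspidal on $\mathrm{GL}_{n}$ with $n\le2$. By \cite[Theorem 1.1]{HT1}, the functions $L(s,\pi\times\pi')$ with $\pi\in S$ together have
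\[
\ll\big(|S|^4(C(\pi')CT)^{56}\big)^{1-\sigma+\eps}
\]
zeros in $\Re s\ge\sigma$, $|\Im s|\le T$.

Put $T_0=q^{1/100}$, and let $\pi'$ run over $1$, $\chi$ and the $O(T_0^2)$ forms $g\in\cB_1$ with $|t_g|\le T_0$. Let $\cG$ consist of the $f$ with $|t_f|\le T_0$ for which no $L(s,\Ad f\times\pi')$ vanishes in $\Re s\ge1-\alpha_0$, $|\Im s|\le3T_0$. If $\alpha_0>0$ is a small absolute constant, this excludes $O(q^{1/10})$ forms with $|t_f|\le T_0$.

For $\alpha\le\alpha_0/4$, the Borel--Carath\'eodory and three circles theorems give $\log L=o(\log q)$ in the region in (i). This proves (i).

By \cite[Lemma 3.2]{HT2}, which is based on \cite{ST}, the zero-free region also gives
\[
L(\tfrac12+it,\Ad f\times\pi')\ll\big(C(\Ad f)^{n}C(\pi')^3(3+|t|)^{3n}\big)^{1/4-\alpha_0/10^9+\eps}\qquad(|t|\le2T_0).
\]
Now $\Ad f$ has arithmetic conductor $q^2$, and $L(s,\Ad f\times E_t)=\prod_\pm L(s\pm it,\Ad f)$. So for small $\alpha$ we obtain (ii) on $\Re s=\frac12$ when $|\Im s|,|t_g|\le T_0$. For larger parameters it follows from \eqref{convex}, since $\pl$ allows polynomial losses. The Phragm\'en--Lindel\"of principle extends it to $\Re s\ge\frac12$.
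\end{proof}

In particular, the sum over $f\in\cB_q\setminus\cG$ of any fixed exponentially decaying function of $t_f$ is $O(q^{1/10})$.

\section{Reduction to a moment of $L$-functions}

Put $\cL(f,g)=L(\frac12,\Ad f\times g)L(\frac12,g\times\chi)$ and $\gamma_0(s;t)=\Gamma_\R(s)\Gamma_\R(s+2it)\Gamma_\R(s-2it)$, and let
\[
H(t_1,t_2)=\frac{\gamma(\frac12;t_1,t_2)\prod_\pm\Gamma_\R(\frac12+\nu\pm it_2)}{\gamma_0(1;t_1)\,\gamma_0(1+\nu;t_1)\,\gamma_0(1;t_2)} .
\]
This function is positive on $\cT^2$ and holomorphic for $|\Im t_1|,|\Im t_2|\le\frac18$. In that region Stirling's formula gives
\begin{equation}\label{Hdecay}
H(t_1,t_2)\ll(1+|t_1|+|t_2|)^{O(1)}\exp\big(-\pi\max(0,|t_2|-2|t_1|)\big).
\end{equation}

We quote Cheng's explicit form of Ichino's formula \cite{Ic}. It is \cite[Theorem 5.6, with Propositions 6.14 and 6.17]{Ch}, which is adelic and has no class number hypothesis. For $K=\Q\times\Q$ it is Watson's formula. Let $\iota=(q+1)^2$ if $\chi(q)=1$, and $\iota=q^2+1$ otherwise. For $g\in\cB_q^+$ with $\E|g|^2=1$, the formula in probability measures is\footnote{For $\cD<0$, converting \eqref{Ich} with Humbert's volume formula gives the factor $4$ where \cite[Theorem 1.1]{Ch} has $8/\pi$. We use only the adelic statement.}
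\begin{equation}\label{Ich}
\big|\E[F|_\HH\,\bar g]\big|^2=\frac{\iota}{2q^2(q+1)}\cdot\frac{L(2,\chi)}{2^\nu\pi}\cdot\frac{H(t_f,t_g)\,\cL(f,g)}{L(1,\Ad f)L(1,\Ad f\times\chi)L(1,\Ad g)} .
\end{equation}
The function $F|_\HH$ is even and has Atkin--Lehner eigenvalue $\chi(q)$. If $g$ has the opposite eigenvalue, then $g\times\chi$ has root number $-1$ and both sides of \eqref{Ich} vanish. In all cases $\cL(f,g)\ge0$. For $g\in\cB_1^+$ the same formula holds with the first factor replaced by a quantity $O(1/q)$.

\begin{lem}\label{reduce}
With $\varphi$ as in Theorem \ref{main},
\[
\sum_{f\in\cB_q}\varphi(t_f)\big(\cN_K(f)-c_K+2\big)=\frac{\iota}{q+1}\,\frac{L(2,\chi)}{2^{\nu+1}\pi}\sum_{f\in\cB_q}\sum_{g\in\cB_q^+}\frac{\omega_f\omega_g\,\cL(f,g)}{L(1,\Ad f\times\chi)}\varphi(t_f)H(t_f,t_g)+O(q^{1-\alpha+\eps}).
\]
\end{lem}

\begin{proof}
Apply Parseval's identity to $F|_\HH$. By \eqref{Ich}, the newforms give the displayed double sum.

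For the Eisenstein series we unfold as in \cite[Lemma 4.3]{Ch}. The different of $K$ is generated by $\sqrt\cD$. So, whatever the class number, the constant term of $F|_\HH$ at $\infty$ is made up of the Fourier coefficients of $F$ at the ideals $n\mathcal O_K$. Comparing Euler factors gives
\[
\sum_{n\ge1}\lambda_F(n\mathcal O_K)n^{-s}=L(s,\Ad f)L^{(q)}(s,\chi)/\zeta^{(q)}(2s).
\]
Hence
\[
\int_{X_0(q)}F|_\HH(z)E_\infty(z,s)\frac{dx\,dy}{y^2}=\rho\,|\cD|^{s/2}\,\frac{\gamma_0(s;t_f)\Gamma_\R(s+\nu)}{\Gamma_\R(2s)}\,\frac{L(s,\Ad f)L^{(q)}(s,\chi)}{\zeta^{(q)}(2s)} .
\]
The adelic norm formula (see the proof of \cite[Lemma 3.2]{Ch}) gives
\[
|\rho|^{-2}\asymp\gamma_0(1;t_f)\gamma_0(1+\nu;t_f)L(1,\Ad f)L(1,\Ad f\times\chi).
\]
If $K$ is a field there is no pole at $s=1$, so $\E F|_\HH=0$. If $K=\Q\times\Q$ then $|\E F|_\HH|=1$. Thus the constant function contributes $c_K-2$.

By the Atkin--Lehner symmetry, the two cusps contribute equally. For the same reason, $g(z)$ and $g(qz)$ with $g\in\cB_1$ have the same inner product with $F|_\HH$ up to sign, and their own inner product is $\lambda_g(q)\sqrt q/(q+1)=o(1)$. So the old forms contribute
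\[
\ll\frac{1}{qL(1,\Ad f)L(1,\Ad f\times\chi)}\bigg(\sum_{g\in\cB_1^+}\frac{H(t_f,t_g)\cL(f,g)}{L(1,\Ad g)}+\int_\R\frac{H(t_f,t)\cL(f,E_t)}{|\zeta(1+2it)|^2}\,dt\bigg)
\]
to $\cN_K(f)$. By \eqref{Hdecay}, \eqref{convex} and Lemma \ref{good}(ii), this is $\pl1$ for all $f$ and $\pl q^{-\alpha}$ for $f\in\cG$.
\end{proof}

\begin{lem}\label{wilson}
For $t_1\in\cT$ we have $\int H(t_1,t)\,d^*t=2^{\nu+2}\pi$.
\end{lem}

\begin{proof}
For $\Re a_j>0$, the de Branges--Wilson integral \cite[\S3.6]{AAR} states that
\[
\int_0^\infty\prod_{j=1}^4\Gamma(a_j+\tfrac{it}2)\Gamma(a_j-\tfrac{it}2)\frac{dt}{|\Gamma(it)|^2}=4\pi\frac{\prod_{j<k}\Gamma(a_j+a_k)}{\Gamma(a_1+a_2+a_3+a_4)} .
\]
Take $(a_j)=(\frac14+it_1,\frac14-it_1,\frac14,\frac14+\frac\nu2)$. The numerator of $H(t_1,t)$ is $\pi^{-2-\nu}$ times the product on the left. Moreover
\[
\frac{t\tanh\pi t}{\gamma_0(1;t)}=\frac\pi{|\Gamma(it)|^2},\qquad\prod_{j<k}\Gamma(a_j+a_k)=\pi^{3+3\nu/2}\gamma_0(1;t_1)\gamma_0(1+\nu;t_1).
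\]
So the integral equals $4\pi^{1+\nu/2}/\Gamma(1+\frac\nu2)=2^{\nu+2}\pi$.
\end{proof}

\section{The character sum}

Fix an integer $\kappa\ge1$ and put
\[
T_c(h)=\frac1c\sum_{m\bmod c}S(m^2,\kappa^2;c)\,e\Big(\frac{mh}c\Big),\qquad\Delta=h^2-4\kappa^2 .
\]
Open the Kloosterman sum as $\sum_x^*e((xm^2+\bar x\kappa^2)/c)$ and replace $m$ by $\bar xm$. The $x$-sum becomes a Ramanujan sum, and we obtain
\[
T_c(h)=\sum_{l\mid c}\mu(c/l)\,\#\{m\bmod l:\ m^2+hm+\kappa^2\equiv0\bmod l\}.
\]
So $T_c(h)$ is multiplicative in $c$. For odd primes $p$ we have $T_p(h)=(\frac\Delta p)$, and $|T_{p^2}(h)|\le1$ unless $p^2\mid\Delta$.

Let $\sq(n)$ be the largest integer whose square divides $n$. The congruence $y^2\equiv\Delta\bmod p^j$ has at most $4\sq((p^j,\Delta))$ solutions, so
\begin{equation}\label{Tbound}
T_c(h)\ll c^\eps\min\big(\sq(c),\,(c,\Delta)^{1/2}\big).
\end{equation}
Since $(l^2,l_0)\le(l,l_0)\sqrt{l_0}$, we also have, for $l_0\le x$,
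\begin{equation}\label{sqsum}
\sum_{n\le x,\ l_0\mid n}\sq(n)\le\sum_{l\le\sqrt x}l\,\frac{x\,(l^2,l_0)}{l^2l_0}\ll x^{1+\eps}l_0^{-1/2}.
\end{equation}

Suppose that $q\nmid\kappa$ and $m=qm'$. Then $S(m^2,\kappa^2;qc)$ equals $-S(m'^2,\kappa^2;c)$ if $q\nmid c$, and $0$ if $q\mid c$. Therefore
\begin{equation}\label{Tstar}
\mathbf 1_{q\nmid m}S(m^2,\kappa^2;qc)=\sum_{h\bmod qc}T^*_c(h)\,e\Big(-\frac{mh}{qc}\Big),\qquad T_c^*(h):=T_{qc}(h)+\frac{\mathbf 1_{q\nmid c}}qT_c(h).
\end{equation}

We use Burgess's bound \cite{Bu} in the following form. If $W$ is odd and not a square, then for every interval $I$ of length at most $X$, with $X\ge1$,
\begin{equation}\label{burgess}
\sum_{x\in I}\leg xW\ll X^{3/4}W^{5/64+\eps}.
\end{equation}
Indeed, the conductor is squarefree, so Burgess's theorem applies with parameter $4$. The remaining coprimality condition is removed by M\"obius inversion.

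\begin{prop}\label{charsum}
Let $2\le Z\le q^{1/100}$ and $1\le D\le Zq^{1/2}$. Let $B,\kappa$ be integers with $1\le|B|,\kappa\le Z$. For integers $d\sim D$ and $|v|\le ZD$, let $J\subset[1,Zq]$ and $I\subset\R$ be intervals, possibly depending on $(d,v)$, with $|I|\le Zq/D$. Put
\[
\Sigma(d,v)=\sum_{c\in J}\ \sum_{\substack{r\in I,\ (r,qd)=1\\ d\mid Bc+vr}}T_c^*(h),\qquad h=\frac{v+B\bar rc}d,\quad r\bar r\equiv1\bmod qd .
\]
Then $\sum_{d,v}|\Sigma(d,v)|\ll Z^{O(1)}q^{2-1/2000+\eps}$.
\end{prop}

\begin{proof}
In this proof $\lesssim$ hides factors $Z^{O(1)}q^\eps$. Put
\[
d_0=(d,v),\qquad v_\pm=v\pm2\kappa d,\qquad s=\frac{Bc+vr}d,\qquad u_\pm=s\pm2\kappa r=\frac{Bc+v_\pm r}d .
\]
Then $q\nmid B\kappa d$ and $|v_\pm|<q$. The definition of $h$ gives
\begin{equation}\label{hcong}
hd\equiv v\bmod c,\qquad hr\equiv s\bmod qc .
\end{equation}
For given $(d,v,c)$ no $r$ occurs unless $d_0\mid Bc$, and
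\begin{equation}\label{count}
\#\{r\}\le d_0\Big(\frac{|I|}d+1\Big)\lesssim\frac{d_0q}{D^2},\qquad\text{while}\qquad\sum_{d,v}d_0\lesssim D^2 .
\end{equation}

\emph{Step 1: the prime $q$.} By \eqref{Tbound}, \eqref{sqsum} and \eqref{count}, the second term of $T_c^*$ contributes $\lesssim q$.

Next let $q\mid c$, so that $c=qc'$ with $c'\le Z$. If $h\equiv\pm2\kappa\bmod q^2$, then $v_\mp\equiv-B\bar rc\bmod q^2$. This says that $q$ divides $v_\mp$ exactly once, which is impossible as $|v_\mp|<q$. Hence $|T_{q^2}(h)|\le1$, and these terms also contribute $\lesssim q$.

By \eqref{hcong}, it remains to treat the sum over $q\nmid c$ with summand
\begin{equation}\label{summand}
T_c(h)\leg{u_+u_-}q .
\end{equation}

\emph{Step 2: the case $D\le q^{1/5}$.} Fix $d,v,c$. Then $r$ lies in at most $d_0$ classes modulo $d$, and $T_c(h)$ is constant on each class. Since $q\nmid Bc(v_+-v_-)$, the polynomial $(Bc+v_+r)(Bc+v_-r)$ in $r$ has a simple root modulo $q$. By completion and Weil's bound, its Legendre symbol has sum $\lesssim q^{1/2}$ over each class. The condition $q\nmid r$ removes $\lesssim1$ terms. By \eqref{sqsum} the total is $\lesssim D^2q^{3/2}\le q^{19/10}$.

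From now on let $D>q^{1/5}$, and put $Y=q^{1/500}$.

\emph{Step 3: large $d_0$.} Given $d$ and $d_0$, there are $\lesssim D/d_0$ values of $v$. Apply \eqref{count}, and apply \eqref{sqsum} with $n=|B|c$ and $l_0=d_0$. The pairs with $d_0>Y$ contribute
\[
\lesssim\sum_{d\sim D}\ \sum_{d_0\mid d,\ d_0>Y}\frac D{d_0}\cdot\frac{d_0q}{D^2}\cdot\frac q{\sqrt{d_0}}\lesssim q^2Y^{-1/2}.
\]
So we may assume that $d_0\le Y$. Then $V:=v_+v_-\ne0$, since otherwise $d_0=d>Y$.

\emph{Step 4: passing to a Jacobi symbol.} For $n\ge1$, put $\psi(n)=(\frac Vn)$ if $(n,2\kappa d_0)=1$, and $\psi(n)=0$ otherwise. Since $\psi$ is completely multiplicative,
\[
T_c(h)=\sum_{b\mid c}\xi_b(h)\psi(c/b),\qquad\xi_b(h):=\sum_{l\mid b}\mu(l)\psi(l)T_{b/l}(h).
\]
The function $\xi_b(h)$ is multiplicative in $b$ and depends only on $h\bmod b$. By \eqref{hcong} we have $d^2\Delta\equiv V\bmod c$. So \eqref{Tbound} gives $\xi_b(h)\lesssim(b,V)^{1/2}$ for $b\mid c$.

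A prime dividing $c$ and $d$ divides $vr$, and hence divides $d_0$. So if $p\mid c$ and $p\nmid2\kappa d_0$, then $p\nmid d$, whence $T_p(h)=\psi(p)$ and $\xi_p(h)=0$. Thus $b$ may be restricted to products of a divisor of $2\kappa d_0$ and a squarefull number. There are $\lesssim x^{1/2}$ such $b\le x$. By \eqref{count} and Cauchy--Schwarz, those with $b>Y$ contribute
\[
\lesssim\sum_{d,v}\frac{d_0q^2}{D^2}\Big(\sum_{b\le Zq}\frac{(b,V)}b\Big)^{1/2}\Big(\sum_{\text{such }b>Y}\frac1b\Big)^{1/2}\lesssim q^2Y^{-1/4}.
\]

\emph{Step 5: summing along lines.} Fix $d$, $v$ and $b\le Y$. We must bound the sum of
\begin{equation}\label{summand2}
\xi_b(h)\,\psi(c/b)\leg{u_+u_-}q
\end{equation}
over the points $(c,r)\in J\times I$ of the lattice $\Lambda=\{(c,r)\in\Z^2:b\mid c,\ d\mid Bc+vr\}$ that satisfy $(r,d)=1$ and $q\nmid cr$.

Put $P=8\kappa d_0b$. We split $\Lambda$ into the lines
\[
(c,r)=(c_0-Pv_-x,\ r_0+PBx),\qquad x\in\Z .
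\]
When $x$ increases by $1$, the integer $s$ increases by $2\kappa PB$. So the lines do lie in $\Lambda$, the quantity $u_-$ is constant on each, and $u_+$ increases by $4\kappa PB$. A line is determined by $u_-$ and by $r\bmod PB$. On $J\times I$, the integer $u_-$ ranges over an interval of length $\lesssim q/D$. So $\lesssim Y^2q/D$ lines meet $J\times I$, each in an interval of $x$ of length $\lesssim q/D$.

We now examine \eqref{summand2} on one line. Since $(r,d)=1$, the congruences \eqref{hcong} determine $h\bmod b$ from $(r,s)\bmod b$. Hence $\xi_b(h)$ is constant on the line.

Let $w_\pm$ be the largest positive divisor of $v_\pm$ coprime to $2\kappa d_0$. By quadratic reciprocity,
\[
\psi(n)=\psi_0(n)\leg n{w_+}\leg n{w_-}\qquad(n\ge1),
\]
where $|\psi_0|\le1$ and $\psi_0$ has period $8\kappa d_0$. For $n=c/b=c_0/b-8\kappa d_0v_-x$, the factors $\psi_0(n)$ and $(\frac n{w_-})$ are constant.

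A prime dividing both $w_+$ and $dv_-$ would divide $d$ and $v$, and hence $d_0$. So $(w_+,8\kappa d_0v_-d)=1$. Also $q\nmid4\kappa PBdw_+$. By the Chinese remainder theorem, \eqref{summand2} therefore equals a constant of size $\lesssim Y^{1/2}$ times
\[
\leg{x+x_0}{qw_+}
\]
for some integer $x_0$.

As $q\nmid PBv_-$, the condition $q\nmid cr$ removes $\lesssim1$ values of $x$. Detect $(r,d)=1$ by M\"obius inversion. This restricts $x$ to progressions whose moduli divide $d$, and these moduli are coprime to $qw_+$. By \eqref{burgess}, each line contributes $\lesssim Y^{1/2}(q/D)^{3/4}(qD)^{5/64}$.

Summing over the lines, the $\lesssim Y^{1/2}$ values of $b$ and the $\lesssim D^2$ pairs $(d,v)$ gives
\[
\lesssim Y^3q^{117/64}D^{21/64}\lesssim Y^3q^{2-1/128}.
\]
With $Y=q^{1/500}$, every contribution is $\lesssim q^{2-1/2000}$.
\end{proof}

\section{Sums of products of Kloosterman sums}

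Let $\beta\in\R$, let $B$ and $\kappa\ge1$ be integers coprime to $q$, and let $M,N\ge\frac12$ and $C,D\ge1$. Put
\[
x_1=\frac{M\kappa}{qC},\qquad x_2=\frac{\sqrt{|B|MN}}{qD},\qquad X_i=1+x_i,
\]
and assume that
\begin{equation}\label{ranges}
x_1,x_2\gg Q^{-1},\qquad|B|\kappa^2M\ll Q^3q^2,\qquad N\ll Qq .
\end{equation}
For each $d\sim D$, let $W_d(m,n;c)$ be smooth on $\R^2\times[C,2C]$ and supported in $m\in[M,2M]$, $n\in[N,2N]$, with
\begin{equation}\label{Wder}
M^iN^jC^l\,\partial_m^i\partial_n^j\partial_c^l\,W_d\ll_{i,j,l}(X_1X_2)^{i-1/2}X_2^{j}X_1^{l}.
\end{equation}

\begin{prop}\label{kloo}
If $\eta$ is small enough, then
\[
\cS:=\frac1{\sqrt{MN}}\sum_{c\sim C}\sum_{d\sim D}\sum_{q\nmid m}\sum_n\frac{S(m^2,\kappa^2;qc)}{qc}\,\frac{S(Bm,n;qd)}{qd}\,e(\beta n)\,W_d(m,n;c)\ll Q^{-4}.
\]
\end{prop}

\begin{proof}
Insert \eqref{Tstar}, open the second Kloosterman sum, and apply Poisson summation in $m$ and $n$. With $\widehat W_d$ the Fourier transform in $(m,n)$, we obtain
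\begin{equation}\label{poisson}
\cS=\frac1{\sqrt{MN}}\sum_{c,d}\frac1{q^2cd}\sum_{\substack{r,h\in\Z\\(r,qd)=1}}T_c^*(h)\,\widehat W_d\Big(\frac h{qc}-\frac{B\bar r}{qd},\,-\frac r{qd}-\beta;\,c\Big).
\end{equation}
By \eqref{Wder}, the terms are negligible unless the two frequencies are $O(QX_1X_2/M)$ and $O(QX_2/N)$ respectively.

We first estimate \eqref{poisson} absolutely. We have $M\le X_1qC$ and $N\ll QqD$. So for each $(c,d)$ there are $\ll Q^2X_1X_2^2q^2CD/(MN)$ relevant pairs $(h,r)$.

If $G$ is supported in an interval of length $M$, then Parseval's identity on $\R/P\Z$ gives $\sum_h|\widehat G(h/P+\theta)|^2\le(M+P)\int|G|^2$. Apply this first in $h$ and then in $r$:
\[
\sum_{r,h}|\widehat W_d|^2\le(M+qc)(N+qd)\iint|W_d|^2\ll Qq^2CD\,\frac{MN}{X_2}.
\]
By Cauchy--Schwarz, $\sum_{r,h}|\widehat W_d|\ll Q^{3/2}(X_1X_2)^{1/2}q^2CD$.

Since $C\ll Q^4q$, we have $q^2\nmid c$. So $\sq(qc)$ is $\sq(c)$ if $q\nmid c$ and $q\sq(c/q)$ otherwise, and therefore $\sum_{c\sim C}\max_h|T_c^*(h)|\ll Cq^\eps$. Using \eqref{ranges}, we find
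\[
\cS\ll Q^2(X_1X_2)^{1/2}\frac{CD}{\sqrt{MN}}=Q^2\,\frac{(X_1X_2)^{1/2}}{x_1x_2}\,\frac{M\kappa\sqrt{|B|}}{q^2}\ll Q^6\Big(\frac M{q^2X_1X_2}\Big)^{1/2}.
\]
This suffices unless $q^2X_1X_2/M\le Q^{20}$.

In that remaining case, \eqref{ranges} shows that each of
\[
M/q^2,\quad X_1,\quad X_2,\quad|B|,\quad\kappa,\quad C/q,\quad D/\sqrt N
\]
lies between $Q^{-O(1)}$ and $Q^{O(1)}$. In \eqref{poisson} substitute $v=hd-B\bar rc$. Then $v$ runs over the integers with $d\mid Bc+vr$. For a suitable $Z=Q^{O(1)}$, the size conditions of Proposition \ref{charsum} hold, and we may restrict to $|v|\le ZD$ and $|r+\beta qd|\le Zq/(2D)$.

For fixed $(d,v)$, regard the weight
\[
\frac1{\sqrt{MN}\,q^2cd}\,\widehat W_d\Big(\frac v{qcd},\,-\frac r{qd}-\beta;\,c\Big)
\]
as a function of real $c$ and $r$. It is $\ll Z^{O(1)}q^{-2}$, and the same bound holds after applying $q\partial_c$, or $(q/D)\partial_r$, or both. Partial summation in $c$ and $r$ and Proposition \ref{charsum} now give $\cS\ll Q^{O(1)}q^{-1/2000}$. This is $\ll Q^{-4}$ for small $\eta$.
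\end{proof}

\section{The mixed moment}

\subsection{Test functions}
Following \cite[\S3]{Bl}, we cancel the poles of the gamma factors by a polynomial. Put
\begin{gather*}
R(u;t_1,t_2)=\prod_{n=0}^{3A}\prod_\pm\prod_{l\in\{0,2,-2\}}\big((\tfrac12+2n+ilt_1\pm it_2)^2-u^2\big),\\
\Phi_0(t)=\frac{\prod_{n=0}^A(t^2+(n+\frac12)^2)^2}{\cosh(t/(10A))},\qquad\Phi(t_1,t_2)=R(0;t_1,t_2)\Phi_0(t_1)\Phi_0(t_2).
\end{gather*}
Then $\Phi$ is positive on $\cT^2$ and has no zero with $|\Im t_1|,|\Im t_2|\le\frac18$.

Throughout this section, $\Theta(t_1,t_2)$ is even in each variable and holomorphic on $|\Im t_1|,|\Im t_2|\le A$, with $|\Theta|\le1$ there. All estimates are uniform in $\Theta$. Put $\Psi=\Phi_0(t_1)\Phi_0(t_2)\Theta$. The product of $\Psi$ with any fixed polynomial is $\ll\varpi(t_1)\varpi(t_2)$. For $f\in\cB_q$ define
\begin{align*}
\cM(f)&=\sum_{g\in\cB_q^+}\omega_g\,\cL(f,g)\,(\Phi\Theta)(t_f,t_g),\\
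\cM_0(f)&=\frac{L(1,\Ad f)L(1,\Ad f\times\chi)}{L(2,\chi)}\int(\Phi\Theta)(t_f,t)\,d^*t .
\end{align*}

\begin{prop}\label{moment}
We have $\displaystyle\sum_{f\in\cB_q}\omega_f\,\frac{\cM(f)-\cM_0(f)}{L(1,\Ad f\times\chi)}\ll Q^{-\alpha}$.
\end{prop}

The proof occupies the rest of this section.

\subsection{Approximate functional equations}
Put
\[
U(y;t_1,t_2)=\frac1{2\pi i}\int_{(1)}R(u;t_1,t_2)\frac{\gamma(\frac12+u;t_1,t_2)}{\gamma(\frac12;t_1,t_2)}\,e^{u^2}y^{-u}\frac{du}u .
\]
Apart from the pole at $u=0$, the integrand is holomorphic for $\Re u\ge-1$ and $|\Im t_i|\le A$. So $U$ is even and holomorphic in each $t_i$. For all $j,n\ge0$ we have $(y\partial_y)^jU\ll(1+y)^{-n}$, up to a polynomial in $t_1,t_2$.

Fix a smooth function $V$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
\[
V_t(x)=V(x)+\frac{x^2V''(x)+2xV'(x)}{\frac14+t^2}.
\]
Its Mellin transform is $\widetilde V_t(v)=\widetilde V(v)\,((v-\frac12)^2+t^2)/(\frac14+t^2)$. The only pole is at $v=0$, with residue $1$.

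For $f,g$ new or old, define
\begin{align*}
L_6(f,g)&=\sum_{q\nmid abjkm}\frac{\mu(j)\lambda_f(m^2)\lambda_f(k^2)\lambda_g(a^2jm)}{ab^2j^{3/2}k\sqrt m}\,U\Big(\frac{a^2b^4j^3k^2m}{q^2};t_f,t_g\Big),\\
L_2(g)&=\sum_{q\nmid n}\frac{\lambda_g(n)\chi(n)}{\sqrt n}\,V_{t_g}\Big(\frac n{qQ}\Big).
\end{align*}

\begin{lem}\label{afe}
\begin{enumerate}
\item[(a)] For $f\in\cB_q$ and $g\in\cB_q^+$,
\[
R(0;t_f,t_g)L(\tfrac12,\Ad f\times g)-2L_6(f,g)\pl q^{-1/2},\qquad L(\tfrac12,g\times\chi)-L_2(g)\pl Q/q .
\]
\item[(b)] For $f\in\cG$ and old $g$, we have $L_6(f,g)\pl q^{1-\alpha}$ and $L_2(g)\pl1$.
\item[(c)] For $f$ new or old, $\int|L_6(f,g)|^2\varpi(t_g)\,dg\pl q$ and $\int|L_2(g)|^2\varpi(t_g)\,dg\pl Q$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{DS}, $L_6$ is a Mellin integral of $L^{(q)}(\frac12+u,\Ad f\times g)q^{2u}$. With $L$ in place of $L^{(q)}$, the first difference would vanish by the functional equation. On $\Re u=\frac12+\eps$ the Euler factor at $q$ is $1+O(q^{-3/2})$, so \eqref{convex} gives the first bound.

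Adding the terms $q\mid n$ to $L_2(g)$ changes it by $O(Q/q)$. The completed sum has length $qQ$, while the conductor is $q\cD^2$. Moving the contour far to the left shows that it equals $L(\frac12,g\times\chi)$ up to an error $\pl q^{-1}$.

(b) Move the contours to $\Re u=\Re v=\eps$ and use Lemma \ref{good}(ii). If $g=E_t$ and $\chi$ is trivial, the poles at $v=\frac12\pm it$ are cancelled by the zeros of $\widetilde V_t$.

(c) The bound for $L_2$ follows from \eqref{LS}. For $L_6$, fix $a,b,j,k$ and a range $m\sim M$, and put $y=a^2b^4j^3k^2M/q^2$. Insert the integral for $U$, taken on $\Re u=\eps$ if $y\le1$ and on $\Re u=2$ otherwise. Apply \eqref{RS} and \eqref{LS} with $X=2a^2jM\le2yq^2$. The $L^2$-norm of this piece is
\[
\pl\frac{|\lambda_f(k^2)|}{ab^2j^{3/2}k}\cdot\frac{q^{1/2}}{1+y}.
\]
These norms sum to $\pl q^{1/2}$.
\end{proof}

\subsection{The sum over $g$}
For $f$ new or old, add the two cases of \eqref{Kuz} to write
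\begin{equation}\label{split}
2\int_{g\text{ even}}L_6(f,g)L_2(g)\Psi(t_f,t_g)\,dg=\Diag(f)+\Kl(f).
\end{equation}
Here $\Diag(f)$ is the diagonal term and $\Kl(f)$ contains the Kloosterman sums.

\begin{lem}\label{gsum}
For $f$ new or old, $\Kl(f)\ll q^{1/2}Q\,\varpi(t_f)$. For $f\in\cB_q$ the same bound holds for $\cM(f)$. For $f\in\cG$,
\[
\cM(f)-\cM_0(f)=\Kl(f)+O\big(q^{-\alpha/2}\varpi(t_f)\big).
\]
\end{lem}

\begin{proof}
With $\widetilde U$ the Mellin transform of $U$, we have
\[
\Diag(f)=\int\Psi(t_f,t)\int_{(\eps)}\int_{(\eps)}Z_f(u,v)\,\widetilde U(u;t_f,t)\,\widetilde V_t(v)\,q^{2u}(qQ)^v\,\frac{du\,dv}{(2\pi i)^2}\,d^*t .
\]
Here, by the relation $A_f(n,k)=\sum_{j\mid(n,k)}\mu(j)A_f(n/j,1)A_f(k/j,1)$,
\[
Z_f(u,v)=\sum_{q\nmid nk}\frac{A_f(n,k)\chi(n)}{n^{1+u+v}k^{1+2u}}=\frac{L^{(q)}(1+u+v,\Ad f\times\chi)\,L^{(q)}(1+2u,\Ad f)}{L^{(q)}(2+3u+v,\chi)} .
\]
Hence $\Diag(f)\ll q^\eps\varpi(t_f)$. The bound for $\Kl(f)$ now follows from \eqref{split}, Cauchy--Schwarz and Lemma \ref{afe}(c).

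Let $f\in\cB_q$. By Lemma \ref{afe}(a),(c) and \eqref{convex}, the newforms $g$ contribute $\cM(f)+O(q^{-1/5}\varpi(t_f))$ to the left side of \eqref{split}. Together with Lemma \ref{afe}(c), this gives the bound for $\cM(f)$.

Now let $f\in\cG$. By Lemma \ref{afe}(b), the old $g$ contribute $O(q^{-\alpha+\eps}\varpi(t_f))$. In $\Diag(f)$, start from $\Re u=\Re v=\alpha$ and move $u$ to $\Re u=-\alpha$. In the residue at $u=0$, move $v$ to $\Re v=-\alpha$. The double residue is $(1+O(q^{-2}))\cM_0(f)$. By Lemma \ref{good}(i), the shifted integrals are $\ll q^{-\alpha+\eps}Q^\alpha\varpi(t_f)$. Imaginary parts beyond the range of that lemma are negligible, by convexity and the rapid decay of $\widetilde U$ and $\widetilde V_t$.
\end{proof}

\subsection{The sum over $f$}

\begin{lem}\label{fsum}
For $1\le\ell\le Q$ we have $\sum_{f\in\cB_q}\omega_f\lambda_f(\ell^2)\Kl(f)\ll Q^{-1}$.
\end{lem}

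\begin{proof}
By Lemma \ref{gsum}, we may replace the sum by $\int\lambda_f(\ell^2)\Kl(f)\,df$ at a cost of $O(q^{-1/2}Q^2)$. The Hecke relation gives $\lambda_f(k^2)\lambda_f(\ell^2)=\sum_\kappa\lambda_f(\kappa^2)$, where $\kappa$ runs over the $O(q^\eps)$ integers $k\ell/l$ with $l\mid(k,\ell)^2$. Write also
\[
\chi(n)\mathbf 1_{q\nmid n}=\sum_\beta c_\beta\,e(\beta n),\qquad\sum_\beta|c_\beta|\le2\sqrt{|\cD|}.
\]

Put $\Omega=\Psi(t_1,t_2)U(y;t_1,t_2)V_{t_2}(z)$. Up to a factor $O((1+y)^{-n})$ for any $n$, this function and its derivatives under $y\partial_y$ and $z\partial_z$ are admissible in each of $t_1,t_2$. The double zeros of $\Phi_0$ absorb the poles of $V_{t_2}$. Define
\[
\phi^\pm(x_1,x_2;y,z)=\cJ^+_{t_1}\cJ^\pm_{t_2}\Omega,\qquad\phi_0^\pm(x_2;y,z)=\int\cJ^\pm_{t_2}\Omega\ d^*t_1 .
\]
These functions satisfy the bounds of Lemma \ref{bessel} in each $x_i$. They decay rapidly in $y$ and vanish for $z\ge2$.

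Apply \eqref{Kuz} to $\lambda_f(m^2)\lambda_f(\kappa^2)$. Our integral becomes
\begin{multline}\label{big}
\sum_{\pm,\,\beta}c_\beta\sum_{q\nmid abjk}\frac{\mu(j)}{ab^2j^{3/2}k}\sum_\kappa\sum_{q\nmid m}\sum_{n,d\ge1}\frac{e(\beta n)}{\sqrt{mn}}\,\frac{S(\pm a^2jm,n;qd)}{qd}\\
\times\Big(\mathbf 1_{m=\kappa}\,\phi_0^\pm(x_2;y,z)+\sum_{c\ge1}\frac{S(m^2,\kappa^2;qc)}{qc}\,\phi^\pm(x_1,x_2;y,z)\Big),
\end{multline}
where
\[
x_1=\frac{m\kappa}{qc},\qquad x_2=\frac{a\sqrt{jmn}}{qd},\qquad y=\frac{a^2b^4j^3k^2m}{q^2},\qquad z=\frac n{qQ}.
\]
By trivial estimates, the terms with $y>Q$ or with some $x_i<1/Q$ have absolute values summing to $O(q^{10}Q^{2-2A})=O(q^{-1})$. In the dyadic decompositions below we may therefore keep only the blocks with $y\ll Q$ and $x_i\gg1/Q$.

\emph{The terms with a sum over $c$.} Fix $\pm,\beta,a,b,j,k,\kappa$ and put $B=\pm a^2j$. Split $m$ and $n$ into smooth dyadic ranges, and split $c$ and $d$ into sharp ones. Each block is a sum $\cS$ as in Proposition \ref{kloo}. Indeed, \eqref{ranges} holds because $\kappa\le kQ$ and $y\ll Q$, and \eqref{Wder} holds by Lemma \ref{bessel}. The outer sums and the number of blocks cost $q^\eps$. So these terms contribute $O(Q^{-3})$.

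\emph{The terms with $m=\kappa$.} Here the cancellation comes from the sum over $a$. Fix $\pm,\beta,b,j,k,\kappa$ and a block $a\sim A_1$, $n\sim N$, $d\sim D$. Put $x=A_1\sqrt{j\kappa N}/(qD)$. From $y\ll Q$ and $N\ll Qq$ we get
\[
A_1\ll Q^{1/2}q,\qquad xD\ll Qq^{1/2},
\]
and we also have $x\gg1/Q$.

For $(r,qd)=1$, the reduced denominator of $j\kappa\bar r/(qd)$ lies between $q$ and $qd$. So for any interval $I\subset[A_1,2A_1]$, the standard bound for incomplete quadratic Gauss sums gives
\[
\sum_{a\in I,\ q\nmid a}e\Big(\pm\frac{a^2j\kappa\bar r}{qd}\Big)\ll A_1q^{-1/2}+\sqrt{qD}\,\log q\ll Q\sqrt{qD}.
\]
For any interval $I'\subset[N,2N]$, we have
\[
\frac1{qd}\sum_{r\bmod qd}\Big|\sum_{n\in I'}e\Big(\frac{nr}{qd}+\beta n\Big)\Big|\ll\frac N{qd}+\log q\ll Q .
\]
Open the Kloosterman sum and sum by parts in $a$ and $n$. By Lemma \ref{bessel}, removing the weight $\phi_0^\pm/(a\sqrt{\kappa n})$ costs $(1+x)^{3/2}/(A_1\sqrt{\kappa N})$. So the block is
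\[
\ll Q^2\,\frac{(1+x)^{3/2}}{A_1\sqrt{\kappa N}}\,D\sqrt{qD}=Q^2\sqrt j\,\frac{(1+x)^{3/2}}x\sqrt{\frac Dq}\ll Q^4\sqrt j\,\sqrt{\frac{xD}q}\ll Q^5\sqrt j\,q^{-1/4}.
\]
Summing against $1/(b^2j^{3/2}k)$ gives $O(Q^6q^{-1/4})$, which is acceptable.
\end{proof}

\subsection{Proof of Proposition \ref{moment}}
First take $\Theta=1$ and $\ell=1$. Lemmas \ref{good}, \ref{gsum} and \ref{fsum} give $\sum_f\omega_f\cM(f)\ll q^\eps$. Since $\cL(f,g)\ge0$ and $\Phi>0$ on $\cT^2$, it follows for every $\Theta$ that
\begin{equation}\label{L1}
\sum_{f\in\cB_q}\omega_f|\cM(f)-\cM_0(f)|\ll q^\eps .
\end{equation}

Next put
\[
\mathcal P(f)=\frac1{2\pi i}\int_{(1)}\frac{\widetilde V(s)\,(Q/2)^s}{L(1+s,\Ad f\times\chi)}\,ds .
\]
For $p\ne q$, the Euler factor of $1/L(s,\Ad f\times\chi)$ is $1-\lambda_f(p^2)X+\lambda_f(p^2)X^2-X^3$ with $X=\chi(p)p^{-s}$. Hence
\[
\mathcal P(f)=\sum_{\ell\le Q}x_\ell\lambda_f(\ell^2),
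\]
where the $x_\ell$ do not depend on $f$ and $\sum|x_\ell|\ll\log q$. In particular $\mathcal P(f)\ll Q$ for all $f\in\cB_q$. For $f\in\cG$, move the part $|\Im s|\le q^{1/100}$ of the contour to $\Re s=-2\alpha$. Lemma \ref{good}(i) gives
\[
L(1,\Ad f\times\chi)^{-1}=\mathcal P(f)+O(q^\eps Q^{-2\alpha}).
\]

For $f\in\cG$ we use this approximation, \eqref{L1} and the last assertion of Lemma \ref{gsum}. For $f\notin\cG$ we use the individual bounds in Lemma \ref{gsum}. The sum in Proposition \ref{moment} then equals
\[
\sum_{f\in\cB_q}\omega_f\mathcal P(f)\Kl(f)+O\Big(q^\eps\big(Q^{-2\alpha}+q^{-\alpha/2}+q^{-9/10}q^{1/2}Q^2\big)\Big).
\]
By Lemma \ref{fsum}, the first term is $\ll Q^{-1}\log q$. \qed

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Define two positive measures on $\cT^2$ by
\[
\mathfrak m(G)=\sum_{f\in\cB_q}\sum_{g\in\cB_q^+}\frac{\omega_f\omega_g\,\cL(f,g)}{L(1,\Ad f\times\chi)}\,G(t_f,t_g),\qquad
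\mathfrak m_0(G)=\frac1{qL(2,\chi)}\sum_{f\in\cB_q}\int G(t_f,t)\,d^*t .
\]
Proposition \ref{moment} says that $(\mathfrak m-\mathfrak m_0)(\Phi\Theta)\ll Q^{-\alpha}$. Since $\mathfrak m_0(\Phi)\ll1$, we also have $\mathfrak m(\Phi)\ll1$.

Put $G=\varphi(t_1)H(t_1,t_2)/\Phi(t_1,t_2)$. This function is even in each variable and holomorphic on $|\Im t_i|\le\frac18$. By \eqref{Hdecay} it is $\ll e^{-(|t_1|+|t_2|)/5}$ there. By Fourier inversion,
\[
G(t_1,t_2)=\iint_{\R^2}\widehat G(x_1,x_2)\cos(x_1t_1)\cos(x_2t_2)\,dx_1dx_2,\qquad\widehat G(x_1,x_2)\ll e^{-(|x_1|+|x_2|)/8}.
\]
Let $G_L$ be the part of this integral with $|x_1|,|x_2|\le L$. It is entire and is $\ll e^{2AL}$ for $|\Im t_i|\le A$. Since $\frac18-\frac7{64}=\frac1{64}$, we have $G-G_L\ll e^{-L/64}$ on $\cT^2$.

Apply Proposition \ref{moment} to a multiple of $G_L$, and use positivity for $G-G_L$. This gives
\[
(\mathfrak m-\mathfrak m_0)(\varphi H)\ll e^{2AL}Q^{-\alpha}+e^{-L/64}.
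\]
Choose $L=\alpha\log Q/(4A)$. The right side is then $\ll q^{-\delta}$ with $\delta=\alpha\eta/(256A)$.

By Lemma \ref{wilson},
\[
\mathfrak m_0(\varphi H)=\frac{2^{\nu+2}\pi}{qL(2,\chi)}\sum_{f\in\cB_q}\varphi(t_f).
\]
Since $\iota/(q+1)=q+O(1)$, Lemma \ref{reduce} gives
\[
\sum_{f\in\cB_q}\varphi(t_f)\big(\cN_K(f)-c_K+2\big)=2\sum_{f\in\cB_q}\varphi(t_f)+O(q^{1-\delta}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By the limit multiplicity theorem \cite[Corollary 1.6]{FL}, the measure $q^{-1}\sum_{f\in\cB_q}\delta_{t_f}$ on $\cT/\{\pm1\}$ converges on bounded intervals to $\frac16t\tanh(\pi t)\,dt$ on $[0,\infty)$. The bound $\#\{f:|t_f|\le T\}\ll qT^2$ controls the tails.

Put $y_f=e^{-t_f^2}\in[0,2]$, and consider the positive measures
\[
\sigma_q=q^{-1}\sum_fy_f\,\delta_{y_f},\qquad\sigma_q'=q^{-1}\sum_f\cN_K(f)\,y_f\,\delta_{y_f}.
\]
Then $\sigma_q$ converges weakly to a measure $\sigma$ without atoms. By Theorem \ref{main} with $\varphi(t)=e^{-jt^2}$ for $j\ge1$, every moment of $\sigma'_q$ converges to the corresponding moment of $c_K\sigma$. Hence $\sigma_q'\to c_K\sigma$ weakly, and so
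\[
\frac1q\sum_{|t_f|\le T}\cN_K(f)\longrightarrow\frac{c_K}6\int_0^Tt\tanh(\pi t)\,dt .
\]
This proves the first assertion.

Finally, $X_0(q)$ has volume $\frac\pi3(q+1)$. By the formulae of Siegel and Humbert, $\Gamma_0(q\mathcal O_K)$ has covolume $\iota|\cD|^{3/2}L(2,\chi)/(3\cdot8^\nu)$. Therefore
\[
\big\|f_K|_\HH\big\|_2^2=\frac{8^\nu\pi(q+1)}{\iota|\cD|^{3/2}L(2,\chi)}\,\cN_K(f),\qquad\|f\|_4^4=\frac{3\,\cN_{\Q\times\Q}(f)}{\pi(q+1)},
\]
and the two limits follow.
\end{proof}

\end{document}
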